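\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{subthm}{Theorem}[subsection]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite Entropy and Subfactors]{Finite Free Entropy and
Property T Subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Brown's theorem that variables with finite
free entropy can generate a von Neumann algebra which embeds into no
free group factor. In our examples the algebra contains a property T
factor outright. In particular, $L((SL(3,{\mathbb Z})\times{\mathbb
Z})\ast{\mathbb Z})$ has a pair of self-adjoint generators with finite
free entropy.
\end{abstract}

\maketitle

\section{Introduction}

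Voiculescu's free entropy $\chi$ has been a rich source of information
about free group factors. Several of their properties, such as
primeness and the absence of Cartan subalgebras, are shared by every
factor generated by two or more variables with finite free entropy
(cf.\ \cite{voiculescu:survey}). Shlyakhtenko asked whether there are
any other such factors.

\begin{center}
{\em Must a tuple with finite free entropy generate a free group factor?}
\end{center}

Brown \cite[Theorem 4.1]{brown} showed that the algebra generated need
not even embed into one. His proof, the only earlier one known to us,
starts with generators $Y_i$ of a suitable factor $N \subset
R^{\omega}$, for instance one with property T, and passes to the
semicircular perturbations $Y_i + \epsilon S_i$. These have finite
entropy by the free entropy power inequality
\cite{voiculescu:asymptotic}. However, there is no reason for the
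perturbed algebra to contain $N$. The technical part of \cite{brown}
gets around this by proving that approximation properties pass to a
limes inferior of subalgebras, and a counterexample results once
$\epsilon$ is small enough.

We avoid the difficulty by arranging that $N$ is a subalgebra. Take a
semicircular family $T_1,T_2,S_1,\ldots,S_d$ and place $N =
W^*(Y_1,\ldots,Y_d)$ in the ultrapower of $W^*(T_1,T_2)$ so that it
commutes with a Haar unitary $u \in W^*(T_1,T_2)$. Our variables are
$$T_1,\ T_2,\ S_1 + Y_1,\ \ldots,\ S_d + Y_d.$$ Their entropy is finite
because they are a limit of volume preserving shears of a semicircular
family. The algebra they generate contains $Y_i$ because averaging
$S_i + Y_i$ over conjugation by the powers of $u$ removes $S_i$. This
is the whole argument. It needs neither the entropy power inequality
nor any permanence result for limits of algebras, and the only input
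from random matrix theory is that a semicircular family has finite
entropy. It also applies to every finitely generated $N \subset
R^{\omega}$.

The use of semicircular perturbations and of a residually finite
property T group is taken from \cite{brown}. The invariance of $\chi$
under polynomial shears is due to Voiculescu \cite{voiculescu:II}, and
the averaging is a standard way to compute relative commutants in free
products (cf.\ \cite{popa}). The closest use of such averaging that we
know is in the recent separation of microstates and non-microstates
free entropy by OpenAI \cite{openai} and in Jekel's variant
\cite[Section 1.3]{jekel}. There, cutting by the spectral projections
of a commuting variable suppresses a semicircular perturbation in
matrix models. In those papers the commuting variable is perturbed
along with the others. We leave it alone, which makes the recovery of
the $Y_i$ exact.

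Section 2 lists the background. Section 3 proves two lemmas, one on
shears and one on averages, and Section 4 deduces Brown's theorem.
Section 5, which is not needed for that theorem, produces examples in
any number $n \geq 2$ of variables which generate explicit group
factors.

\section{Notation and Known Results}

All von Neumann algebras carry a faithful normal tracial state $\tau$,
and $\|x\|_2 = \tau(x^*x)^{1/2}$. Inclusions are unital and trace
preserving unless we say otherwise. We fix a free ultrafilter $\omega$
on ${\mathbb N}$ and identify $M$ with the constant sequences in its
tracial ultrapower $M^{\omega}$. The hyperfinite II$_1$-factor is
denoted by $R$. Recall that $R \cong R \bar\otimes R$ and that every
II$_1$-factor contains $R$.

A unitary $u$ is a {\em Haar unitary} if $\tau(u^j) = 0$ for all $j
\neq 0$. A {\em semicircular family} consists of freely independent
semicircular elements of mean $0$ and variance $1$. Such a family with
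$n$ members generates $L({\mathbb F}_n)$.

\subsection{Free Entropy}

For a self-adjoint tuple $X = (X_1,\ldots,X_n)$, let
$\Gamma_{\rho}(X;m,k,\epsilon)$ be the set of $n$-tuples of
self-adjoint $k\times k$ matrices of norm less than $\rho$ whose mixed
moments of degree at most $m$, for the normalized trace, are within
$\epsilon$ of those of $X$. Then
$$\chi(X) = \sup_{\rho}\, \inf_{m,\epsilon}\, \limsup_{k\to\infty}
\Big( \frac{1}{k^2}\log \mathrm{vol}\, \Gamma_{\rho}(X;m,k,\epsilon) +
\frac{n}{2}\log k \Big),$$ where vol is Lebesgue measure for the
Hilbert--Schmidt norm. We quote three basic facts from
\cite{voiculescu:II} (see also \cite[Section 2.3]{voiculescu:survey}).
The third is used only in Section 5.

\begin{subthm}
\label{thm:chi}
Free entropy has the following properties.
\begin{enumerate}
\item A semicircular family with $n$ members has entropy
$\frac{n}{2}\log(2\pi e)$.

\item If the $n$-tuples $X^{(l)}$ are uniformly bounded in norm and
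their mixed moments converge to those of $X$, then $\chi(X) \geq
\limsup_l \chi(X^{(l)})$.

\item $\chi(X,X') \leq \chi(X) + \chi(X')$ for any tuples $X$ and $X'$.
\end{enumerate}
\end{subthm}

\subsection{A Property T Factor}
\label{sec:T}

Throughout, $G = SL(3,{\mathbb Z})$. This is an infinite i.c.c.\ group
with Kazhdan's property T: normalized positive definite functions on
$G$ which tend to $1$ pointwise do so uniformly (cf.\ \cite{bhv}). It
is generated by an elementary matrix and a cyclic permutation matrix.
Taking Borel arguments of the two corresponding unitaries, we see that
$L(G)$ is generated by two self-adjoints.

Moreover $L(G) \subset R^{\omega}$. Indeed, let $\pi_l$ be the regular
representation of the finite group $SL(3,{\mathbb Z}/l{\mathbb Z})$,
viewed as a representation of $G$ in a matrix subalgebra of $R$. Then
$(\pi_l(g))_l \in R^{\omega}$ has trace zero for every $g \neq e$, so
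these unitaries generate a copy of $L(G)$.

Like Brown, we use the following classical obstruction. We recall the
argument so that the non-unital case is visibly covered.

\begin{subthm}[cf.\ \cite{connes-jones}]
\label{thm:T}
There is no embedding, unital or not, of $L(G)$ into a free group factor.
\end{subthm}

\begin{proof}
By \cite{haagerup}, a free group factor admits trace preserving unital
completely positive maps $\phi_l$ which are compact on $L^2$ and tend
to the identity pointwise in $\|\cdot\|_2$. Suppose $v_g$, $g \in G$,
are the images of the group unitaries under an embedding. They are
mutually orthogonal, by uniqueness of the trace on $L(G)$. Hence the
positive definite functions $$f_l(g) =
\tau(\phi_l(v_g)v_g^*)/\tau(v_e)$$ vanish at infinity. They tend to $1$
pointwise, so $f_l/f_l(e) \to 1$ uniformly by property T. This is
impossible since $G$ is infinite.
\end{proof}

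The same proof works for matrix algebras over free group factors.
Interpolated free group factors are corners of these, so they may be
included everywhere below.

\section{Shears and Averages}

Let $T_1,T_2,S_1,\ldots,S_d$ be a semicircular family. Write $T =
(T_1,T_2)$ and $S = (S_1,\ldots,S_d)$, and put $$Q = W^*(T) \subset F =
W^*(T,S).$$ From now on we work inside $F^{\omega}$, which contains both
$F$ and $Q^{\omega}$.

\begin{lem}
\label{lem:shear}
For any self-adjoint tuple $Y = (Y_1,\ldots,Y_d)$ in $Q^{\omega}$,
$$\chi(T,S+Y) \geq \chi(T,S).$$
\end{lem}

\begin{proof}
First suppose that $Y = P(T)$ for a tuple $P$ of self-adjoint
noncommutative polynomials. On tuples of self-adjoint $k \times k$
matrices, the shear $$(A,B) \mapsto (A, B + P(A))$$ preserves volume by
Fubini's theorem. Each moment of the image is a fixed linear
combination of moments of $(A,B)$. So for each $\rho$ there is a
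$\rho'$, and for each $(m,\epsilon)$ there is a pair $(m',\epsilon')$,
such that for all $k$ the shear maps
$\Gamma_{\rho}(T,S;m',k,\epsilon')$ into
$\Gamma_{\rho'}(T,S+Y;m,k,\epsilon)$. The inequality follows in this
case.

In general, represent $Y$ by a bounded sequence of self-adjoint tuples
$Y^{(l)}$ in $Q$. By Kaplansky's density theorem we may take their
entries to be self-adjoint polynomials in $T$. The moments of
$(T,S+Y^{(l)})$ converge to those of $(T,S+Y)$ along $\omega$, and
hence along a subsequence, as there are only countably many moments.
Now apply Theorem \ref{thm:chi}(2).
\end{proof}

\begin{lem}
\label{lem:average}
Let $u$ be a Haar unitary and $s$ a semicircular element of mean $0$
and variance $1$ which is free from $W^*(u)$. If $y$ commutes with $u$,
then $y \in W^*(u,s+y)$.
\end{lem}

\begin{proof}
Freeness gives $\tau(s u^j s u^{-j}) = 0$ for $j \neq 0$, so the
elements $u^j s u^{-j}$ are orthonormal. Therefore
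$$\Big\| \frac{1}{m}\sum_{j=1}^m u^j(s+y)u^{-j} - y \Big\|_2 = \Big\|
\frac{1}{m}\sum_{j=1}^m u^j s u^{-j} \Big\|_2 = \frac{1}{\sqrt{m}}.$$
Thus $y$ is the $2$-norm limit of a bounded sequence in $W^*(u,s+y)$.
\end{proof}

\section{Finite Free Entropy}

\begin{thm}
\label{thm:main}
Let $N \subset R^{\omega}$ be a von Neumann algebra generated by $d$
self-adjoints. Then there is a self-adjoint $(d+2)$-tuple $X$ such that
$\chi(X) > -\infty$ and $N \subset W^*(X)$.
\end{thm}

\begin{proof}
The II$_1$-factor $Q \cong L({\mathbb F}_2)$ contains a copy of $R
\bar\otimes R$. Choose a Haar unitary $u \in 1 \otimes R$ and regard $N
= W^*(Y_1,\ldots,Y_d)$, with $Y_i$ self-adjoint, as a subalgebra of $(R
\otimes 1)^{\omega} \subset Q^{\omega}$. Set $$X =
(T_1,T_2,S_1+Y_1,\ldots,S_d+Y_d).$$ By Lemma \ref{lem:shear} and Theorem
\ref{thm:chi}(1), $\chi(X) > -\infty$. The unitary $u$ commutes with
$Y_i$. Since it lies in $Q$, it is free from $S_i$ and belongs to
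$W^*(X)$. By Lemma \ref{lem:average}, $Y_i \in W^*(X)$ for every $i$.
\end{proof}

\begin{cor}[Brown's theorem]
\label{cor:brown}
There is a self-adjoint tuple $X$ with $\chi(X) > -\infty$ such that
$W^*(X)$ has no embedding, unital or not, into any free group factor.
\end{cor}

\begin{proof}
By Section \ref{sec:T} we may take $N = L(G)$ in Theorem
\ref{thm:main}. An embedding of $W^*(X)$ would restrict to one of
$L(G)$, contrary to Theorem \ref{thm:T}.
\end{proof}

As in \cite{brown}, the free entropy dimension of such a tuple equals
the number of its entries, since this holds whenever $\chi > -\infty$
\cite[Section 2.4]{voiculescu:survey}.

\begin{rem}
The examples in \cite{brown} can be made to fail the Haagerup
approximation property and to have Haagerup invariant greater than
one. Both features pass from $N$ to any tracial algebra containing it.
So Theorem \ref{thm:main} yields them too, with Brown's choice of $N$,
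the algebra of a lattice in $Sp(1,m)$, $m \geq 2$
\cite{cowling-haagerup}.

We do not recover Ozawa's observation \cite[Remark 4.2]{brown} that
Brown's examples can be taken solid. Ours are not solid when $N$ is
non-amenable, because $N$ commutes with $u$. On the other hand, this
means that Corollary \ref{cor:brown} also follows from Theorem
\ref{thm:main} with $N = L({\mathbb F}_2)$ and the solidity of free
group factors \cite{ozawa}, with no use of property T.
\end{rem}

\section{Two Variables and an Explicit Factor}

With slightly more care, the same two lemmas give any number $n \geq 2$
of variables and identify the algebra generated.

\begin{prop}
For every $n \geq 2$, the II$_1$-factor $$L\big((G \times {\mathbb Z})
\ast {\mathbb F}_{n-1}\big),$$ which embeds into no free group factor,
is generated by a self-adjoint $n$-tuple $X$ with $\chi(X) \geq
\frac{n}{2}\log(2\pi e)$.
\end{prop}

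\begin{proof}
Non-embeddability is immediate from Theorem \ref{thm:T}. Take $d = n-1$
in Section 3, and place $u$ and $N = L(G)$ in $Q^{\omega}$ as in the
proof of Theorem \ref{thm:main}. Then $W^*(N,u) \cong L(G \times
{\mathbb Z})$. The algebra $Q^{\omega}$ is free from $W^*(S)$, because
$Q$ is, and because elements of trace zero in $Q^{\omega}$ have
representing sequences of trace zero. Hence $M = W^*(N,u,S)$ is
isomorphic to the factor in the statement.

Write $N = W^*(x,y)$ with $x$ and $y$ self-adjoint. The algebra
$W^*(x,u)$ is abelian and diffuse with separable predual, so it is
generated by a single semicircular element $a$ of mean $0$ and variance
$1$. Put $$X = (a,\ S_1 + y,\ S_2,\ \ldots,\ S_{n-1}).$$ Then $W^*(X)$
contains $x$ and $u$, hence $y$ by Lemma \ref{lem:average}, and hence
$S_1$. Thus $W^*(X) = M$.

To estimate the entropy, cut $[-2,2]$ into finitely many intervals of
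length at most $1/l$. The corresponding spectral projections of $a$ and
$T_1$ have equal traces, so they are conjugate by a single unitary
$w_l$ in the factor $Q^{\omega}$. This gives $\|w_l a w_l^* - T_1\| \leq
1/l$. Let $$X^{(l)} = (T_1,\ S_1 + w_l y w_l^*,\ S_2,\ \ldots,\
S_{n-1}).$$ If $T_1$ is replaced here by $w_l a w_l^*$, the resulting
tuple has the same moments as $X$, by freeness of $Q^{\omega}$ and
$W^*(S)$. So the moments of $X^{(l)}$ converge to those of $X$. By
Theorem \ref{thm:chi}(3) and Lemma \ref{lem:shear},
$$\chi(X^{(l)}) \geq \chi(T_2,X^{(l)}) - \chi(T_2) \geq \chi(T,S) -
\chi(T_2) = \frac{n}{2}\log(2\pi e).$$ Theorem \ref{thm:chi}(2) gives
the same bound for $\chi(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bhv} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's
Property (T)}, Cambridge University Press, 2008.

\bibitem{brown} N. P. Brown, \emph{Finite free entropy and free group
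factors}, Int. Math. Res. Not. (2005), no. 28, 1709--1715;
arXiv:math/0403294.

\bibitem{connes-jones} A. Connes and V. Jones, \emph{Property T for von
Neumann algebras}, Bull. London Math. Soc. \textbf{17} (1985), 57--62.

\bibitem{cowling-haagerup} M. Cowling and U. Haagerup, \emph{Completely
bounded multipliers of the Fourier algebra of a simple Lie group of
real rank one}, Invent. Math. \textbf{96} (1989), 507--549.

\bibitem{haagerup} U. Haagerup, \emph{An example of a non nuclear
C$^*$-algebra, which has the metric approximation property}, Invent.
Math. \textbf{50} (1979), 279--293.

\bibitem{jekel} D. Jekel, \emph{On counterexamples to the unification
of free entropy}, preprint, 2026; arXiv:2610.27243.

\bibitem{openai} OpenAI, \emph{A finite-entropy separation of
microstates and nonmicrostates free entropy}, preprint, 2026;
\texttt{github.com/openai/math}.

\bibitem{ozawa} N. Ozawa, \emph{Solid von Neumann algebras}, Acta Math.
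\textbf{192} (2004), 111--117.

\bibitem{popa} S. Popa, \emph{Orthogonal pairs of $*$-subalgebras in
finite von Neumann algebras}, J. Operator Theory \textbf{9} (1983),
253--268.

\bibitem{voiculescu:II} D. Voiculescu, \emph{The analogues of entropy
and of Fisher's information measure in free probability theory, II},
Invent. Math. \textbf{118} (1994), 411--440.

\bibitem{voiculescu:asymptotic} D. Voiculescu, \emph{A strengthened
asymptotic freeness result for random matrices with applications to
free entropy}, Int. Math. Res. Not. (1998), no. 1, 41--63.

\bibitem{voiculescu:survey} D. Voiculescu, \emph{Free entropy}, Bull.
London Math. Soc. \textbf{34} (2002), 257--278; arXiv:math/0103168.

\end{thebibliography}

\end{document}
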